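\documentclass[smallextended]{svjour3}
\smartqed
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,enumerate}
\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Uncountably many Lipschitz-free spaces over planar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Lipschitz-free spaces over subsets of the plane fall into uncountably many isomorphism classes, which answers a question raised by Aliaga. We construct planar continua $K_{\alpha}$, $\alpha<\omega_1$, such that $\F(K_{\alpha})$ embeds into $\F(K_{\beta})$ if and only if $\alpha\leq\beta$, although all these spaces have isomorphic duals. The main step is to show that, for an infinite countable compact set $A\subset[0,1]$, the Banach space $\F([0,1]\times A)$ determines $C(A)$ up to isomorphism. We also show that it determines no finer topological invariant of $A$.
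\end{abstract}

\section{Introduction}

The subject of this paper is the linear classification of Lipschitz-free spaces over subsets of the plane. We begin with the background of the problem.

\subsection{Lipschitz-free spaces}

Let $M$ be a metric space with a base point. The Lipschitz functions on $M$ that vanish at the base point form a Banach space $\Lip_0(M)$. The evaluation functionals span its canonical predual $\F(M)$, called the \emph{Lipschitz-free space} over $M$. By the Kantorovich--Rubinstein duality, the norm of $\F(M)$ is the cost of optimal transport. General references are the paper of Godefroy and Kalton \cite{GK} and the book of Weaver \cite{Weaver}.

For infinite subsets of the real line the classification is complete. It follows from the work of Godard \cite{Godard} that there are two isomorphism classes, those of $\ell_1$ and of $L_1$. In the plane new spaces appear, since by a theorem of Naor and Schechtman \cite{NS} neither $\F(\mathbb{Z}^2)$ nor $\F(\mathbb{R}^2)$ embeds into $L_1$. This gives four classes,
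\begin{equation*}
\ell_1,\quad L_1,\quad \F(\mathbb{Z}^2),\quad \F(\mathbb{R}^2).
\end{equation*}
Several results show that these absorb large families of sets. Kaufmann \cite{Kaufmann} proved that any planar set with non-empty interior yields $\F(\mathbb{R}^2)$. Aliaga proved that any uniformly discrete, non-porous set yields $\F(\mathbb{Z}^2)$, see \cite{Aliaga2}, and that $\Lip_0(M)$ is isomorphic to $\Lip_0(\mathbb{R}^2)$ for any non-porous $M\subset\mathbb{R}^2$, see \cite{Aliaga1}.

In \cite{Aliaga1} Aliaga raised the problem of counting the isomorphism classes of Lipschitz spaces and of Lipschitz-free spaces over planar sets. For the latter he pointed out that even the existence of a fifth class was unknown. His test case, the set $\mathbb{R}\times\mathbb{Z}$, was taken up by Mason \cite{Mason} and settled by Kania and K\k{a}kol \cite{KK}, who showed that $\F(\mathbb{R}^2)$ does not embed into $\F(\mathbb{R}\times\mathbb{Z})$. They proved that the second of these spaces is strongly weakly compactly generated, whereas the free space over the product of a segment and a Cantor set embeds into no such space. This is the work closest to ours. To our knowledge it has remained open whether the number of classes is finite.

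For abstract metric spaces an uncountable family of non-isomorphic free spaces was found by Basset \cite{Basset}. Her invariant is the weak-fragmentability index, which is not available for spaces that contain $L_1$, as all the spaces below do.

\subsection{Free spaces over combs}

We show that the number of classes is uncountable. In Theorem \ref{thm:main} we construct compact, connected sets $K_{\alpha}\subset\mathbb{R}^2$, indexed by the countable ordinals, for which
\begin{equation*}
\F(K_{\alpha})\text{ embeds isomorphically into }\F(K_{\beta})\quad\text{if and only if}\quad\alpha\leq\beta.
\end{equation*}
Each $K_{\alpha}$ is a countable union of segments, and each $\F(K_{\alpha})$ is an isomorphic predual of $\Lip_0(\mathbb{R}^2)$.

Let $I=[0,1]$. By a \emph{comb} we mean a set $I\times A$, where $A\subset\mathbb{R}$ is compact. Write $A^{(\xi)}$ for the Cantor--Bendixson derivatives of $A$. If $A$ is infinite and countable, there is a unique countable ordinal $\rho(A)$ such that
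\begin{equation*}
A^{(\omega^{\rho(A)})}\neq\emptyset\quad\text{and}\quad A^{(\omega^{\rho(A)+1})}=\emptyset.
\end{equation*}
Bessaga and Pe\l czy\'nski \cite{BP} proved that $C(A)$ and $C(B)$ are isomorphic precisely when $\rho(A)=\rho(B)$. We prove that the same ordinal is an invariant of free spaces over combs: if $\F(I\times A)$ embeds into $\F(I\times B)$, then $\rho(A)\leq\rho(B)$; see Theorem \ref{thm:index}. This is optimal. Two infinite countable compacta have isomorphic spaces of continuous functions if and only if they can be placed in the line so that the resulting combs have isomorphic free spaces; see Theorem \ref{thm:class}.

Let us sketch the argument. Given an embedding, we attach to each segment $I\times\{c\}$, $c\in A$, a positive measure of bounded mass, which dominates the images of the Rademacher functions on that segment. Rapid oscillations on distinct segments do not interact, and this prevents the measures from being uniformly integrable. Consequently, whenever we pass to a limit point of $A$, one of two things happens. Either the marginals of the measures on $B$ converge weakly* but not in norm, or a fixed amount of mass becomes singular. The Szlenk index of $C(B)$ limits how often the first can occur. The second is irreversible, so it occurs only finitely many times.

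The ingredients that we borrow are Samuel's computation of the Szlenk index \cite{Samuel}, the decomposition of Yosida and Hewitt \cite{YH}, and a gliding hump argument of the kind used for free spaces by Kalton \cite{Kalton}. The idea of separating families of segments by means of weak compactness is present in \cite{KK}.

Two matters are not settled here. There are at most continuum many classes, so our count is exact under the continuum hypothesis, but we do not obtain continuum many classes without it. Also, our examples say nothing about the number of classes of the dual spaces $\Lip_0(M)$.

\subsection{Outline of the paper}

In Section \ref{sec:combs} we fix the notation and estimate the norms of weakly null sequences in the free space over a countable comb; see Proposition \ref{pro:weak}.

In Section \ref{sec:control} we introduce control measures and prove Theorem \ref{thm:index}.

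In Section \ref{sec:classes} we construct the uncountable family in Theorem \ref{thm:main} and we prove the classification stated in Theorem \ref{thm:class}.

\section{Weakly null sequences}\label{sec:combs}

All Banach spaces are real. An embedding is an isomorphism onto a subspace, and $\cong$ denotes isomorphism.

It is convenient to dispense with base points. For a compact set $M\subset\mathbb{R}^2$ let $\Lip(M)$ be the space of all Lipschitz functions on $M$, with the norm
\begin{equation*}
\norm{u}_L=\max\{\norm{u}_{\infty},\Lip(u)\}.
\end{equation*}
Let $\F_+(M)$ be the closed span of the evaluations $\delta_p$, $p\in M$, in $\Lip(M)^*$. We use the following standard facts; see \cite{Weaver}.

The dual of $\F_+(M)$ is $\Lip(M)$, and on bounded sets the weak* topology is that of pointwise convergence. Hence a bounded operator between such spaces, or between their $\ell_{\infty}$-sums, is an adjoint as soon as it is pointwise continuous on bounded sets. We have $\F_+(M)\cong\F(M)\oplus\mathbb{R}$. If $M$ contains a segment, then $\F(M)$ contains a complemented copy of $L_1$, and so $\F_+(M)\cong\F(M)$.

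If $N\subset M$ is compact and non-empty, Whitney's construction \cite[Chapter VI]{Stein} gives a bounded, linear, pointwise continuous extension operator from $\Lip(N)$ to $\Lip(M)$. Thus $\F_+(N)$ is a complemented subspace of $\F_+(M)$.

\begin{definition}
For a non-empty compact set $A\subset\mathbb{R}$ we put
\begin{equation*}
X_A=\F_+(I\times A)\cong\F(I\times A).
\end{equation*}
\end{definition}

An affine change of $A$ does not alter the isomorphism class of $X_A$, so we may assume that $A\subset I$. If $A$ and $B$ are disjoint, then $X_{A\cup B}\cong X_A\oplus X_B$. Points of a comb are written $(t,y)$, and $\lambda$ denotes the Lebesgue measure on $I$.

\begin{definition}
For $c\in A$ and $f\in L_1(I)$ we define $[f,c]\in X_A$ by
\begin{equation*}
\langle [f,c],u\rangle=\int_If(t)\,\partial_tu(t,c)\,dt.
\end{equation*}
\end{definition}

If $f$ is a step function, then $[f,c]$ is a finite combination of evaluations and depends continuously on $c$, in norm. Since $\norm{[f,c]}\leq\norm{f}_1$, the formula does define an element of $X_A$ for each $f\in L_1(I)$.

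Let $r_k$ be the Rademacher function that takes the values $1$ and $-1$ alternately on the dyadic intervals of length $2^{-k}$. The sequence $(r_k)$ is weakly null in $L_1(I)$, so $([r_k,c])_k$ is weakly null in $X_A$.

\begin{lemma}\label{lem:indep}
For any distinct points $c_1,\dotsc,c_N\in A$ and any signs $\epsilon_1,\dotsc,\epsilon_N$,
\begin{equation*}
\liminf_{k\to\infty}\Big\lVert\sum_{j=1}^N\epsilon_j[r_k,c_j]\Big\rVert\geq N.
\end{equation*}
\end{lemma}
\begin{proof}
Take a Lipschitz function $\psi\colon A\to[-1,1]$ with $\psi(c_j)=\epsilon_j$ and set
\begin{equation*}
u_k(t,y)=\psi(y)\int_0^tr_k\,d\lambda.
\end{equation*}
The integral is at most $2^{-k}$ in absolute value, so $\norm{u_k}_L\leq1+2^{-k}\Lip(\psi)$. The pairing of $u_k$ with the sum is equal to $N$.\qed
\end{proof}

From now until the end of Section \ref{sec:control}, $B\subset I$ is an infinite countable compact set. It is totally disconnected. For a clopen set $O\subset B$ we write $\one_O$ also for the indicator of $I\times O$, and we put
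\begin{equation*}
\kappa_O=\max\{1,1/\mathrm{dist}(O,B\setminus O)\},\qquad\kappa_{\emptyset}=\kappa_B=1.
\end{equation*}
A \emph{partition} of $B$ always means a finite partition into clopen sets.

\begin{definition}
For a clopen set $O\subset B$ we define $Q_O\colon X_B\to L_1(I)$ by
\begin{equation*}
\int_Ig\,Q_Oz\,d\lambda=\langle z,G\otimes\one_O\rangle,\quad\text{where }g\in L_{\infty}(I)\text{ and }G(t)=\int_0^tg\,d\lambda.
\end{equation*}
\end{definition}

Thus $Q_O\delta_{(t,y)}=\one_O(y)\one_{[0,t]}$. The operator $Q_O$ is bounded, because $\norm{G\otimes\one_O}_L\leq\kappa_O\norm{g}_{\infty}$, and it is additive in $O$.

We fix a free ultrafilter $\mathcal{U}$ on $\mathbb{N}$. For $b\in B$ let $V_b$ be the set of all $2$-Lipschitz functions on $I\times B$ that vanish on $I\times\{b\}$. It is compact in the uniform norm.

\begin{lemma}\label{lem:hump}
Let $(z_k)$ be weakly null in $X_B$. For any $b\in B$ and $\epsilon>0$ there is $\eta>0$ such that each clopen set $O\subset B\cap(b-\eta,b+\eta)$ satisfies
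\begin{equation*}
\lim_{k,\mathcal{U}}\,\sup_{v\in V_b}\langle z_k,\one_Ov\rangle\leq\epsilon.
\end{equation*}
\end{lemma}
\begin{proof}
Suppose that the inequality fails for some clopen set $O$. Choose $v_k\in V_b$ with $\lim_{\mathcal{U}}\langle z_k,\one_Ov_k\rangle>\epsilon$, and let $v$ be the uniform limit of $(v_k)$ along $\mathcal{U}$. We have $\langle z_k,\one_Ov\rangle\to0$ and
\begin{equation*}
\Lip\big(\one_O(v_k-v)\big)\leq\max\{4,\kappa_O\norm{v_k-v}_{\infty}\}.
\end{equation*}
Hence there are arbitrarily large $k$ for which $h=\one_O(v_k-v)$ is $4$-Lipschitz and $\langle z_k,h\rangle>\epsilon$. Note that $\abs{h(t,y)}\leq4\abs{y-b}$.

For $\tau>0$ put
\begin{equation*}
\chi_{\tau}(y)=\min\big\{1,(\abs{y-b}/\tau-1)_+\big\}.
\end{equation*}
This function is $1/\tau$-Lipschitz, and $\abs{h}\leq8\tau$ wherever $\chi_{\tau}<1$. Therefore $\chi_{\tau}h$ is $12$-Lipschitz. It converges to $h$ uniformly, hence weakly*, as $\tau\to0$. So $\langle z_k,\chi_{\tau}h\rangle>\epsilon$ for small $\tau$. The function $\chi_{\tau}h$ vanishes outside $I\times O$ and also where $\abs{y-b}\leq\tau$.

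If the lemma is false, we may repeat this construction, taking each new set $O$ inside the interval $(b-\tau,b+\tau)$ of the previous step. We obtain $k_1<k_2<\dotsb$ and functions $h_i$, no two of which are non-zero at the same point, such that
\begin{equation*}
\norm{h_i}_L\leq12\quad\text{and}\quad\langle z_{k_i},h_i\rangle>\epsilon.
\end{equation*}
Any finite sum $\sum\pm h_i$ has norm at most $24$. Thus $z\mapsto(\langle z,h_i\rangle)_i$ is a bounded operator from $X_B$ to $\ell_1$. It maps $(z_{k_i})$ to a weakly null sequence with norms greater than $\epsilon$. This contradicts Schur's theorem.\qed
\end{proof}

\begin{proposition}\label{pro:weak}
Let $(z_k)$ be weakly null in $X_B$ and let $\epsilon>0$. There is a partition $\mathcal{P}$ of $B$ such that
\begin{equation*}
\lim_{k,\mathcal{U}}\norm{z_k}\leq\epsilon+\lim_{k,\mathcal{U}}\sum_{O\in\mathcal{P}}\norm{Q_Oz_k}_1.
\end{equation*}
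The same inequality holds for any refinement of $\mathcal{P}$.
\end{proposition}
\begin{proof}
Enumerate $B=\{b_1,b_2,\dotsc\}$. Let $\eta_i$ be given by Lemma \ref{lem:hump} for $b_i$ and $2^{-i}\epsilon$. Choose clopen neighbourhoods of the points $b_i$ inside $(b_i-\eta_i,b_i+\eta_i)$. Passing to a finite subcover and making it disjoint, we get a partition $O_1,\dotsc,O_n$ with $O_i\subset(b_i-\eta_i,b_i+\eta_i)$. Some of the sets may be empty.

Let $\norm{u}_L\leq1$. For each $i$ write
\begin{equation*}
u(t,y)=u(0,b_i)+\big(u(t,b_i)-u(0,b_i)\big)+\big(u(t,y)-u(t,b_i)\big).
\end{equation*}
The middle term is the primitive of a function bounded by one, and the last term belongs to $V_{b_i}$. Multiplying by $\one_{O_i}$ and summing over $i$, we obtain
\begin{equation*}
\norm{z_k}\leq\sum_{i=1}^n\Big(\abs{\langle z_k,\one_{O_i}\rangle}+\norm{Q_{O_i}z_k}_1+\sup_{v\in V_{b_i}}\langle z_k,\one_{O_i}v\rangle\Big).
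\end{equation*}
The first terms tend to zero, and the limits of the last terms add up to at most $\epsilon$. The assertion on refinements follows from the additivity of $Q_O$ in $O$.\qed
\end{proof}

\section{Control measures}\label{sec:control}

Let $\Omega$ be the Stone space of the measure algebra of $I$, so that $L_{\infty}(I)=C(\Omega)$. We identify measurable subsets of $I$, modulo null sets, with clopen subsets of $\Omega$. The Lebesgue integral defines a Radon measure on $\Omega$, again denoted by $\lambda$, and $L_1(\Omega,\lambda)=L_1(I)$.

Below, a \emph{measure} is a finite, non-negative Radon measure on $\Omega\times B$, unless stated otherwise. Cluster points of measures are taken in the weak* topology of $C(\Omega\times B)^*$. Integrals over subsets of $I\times B$ are taken with respect to the product of $\lambda$ and the counting measure. The Lebesgue decomposition with respect to this product is a form of the decomposition of Yosida and Hewitt \cite{YH}.

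\begin{definition}
For a measure $\nu$, its \emph{density} $w\in L_1(I\times B)$ is the density of its absolutely continuous part. We denote its singular part by $\nu^s$ and put $s(\nu)=\norm{\nu^s}$. We denote the marginal of $\nu$ on $B$ by $\sigma(\nu)\in C(B)^*$.
\end{definition}

The next lemma shows that singular mass is not lost in a limit of a sequence, and that concentration creates more of it.

\begin{lemma}\label{lem:singular}
Let $(\nu_j)_{j=1}^{\infty}$ be a bounded sequence of measures with densities $w_j$.
\begin{enumerate}[i)]
\item\label{i:carrier} For any $\delta>0$ there is a measurable set $D\subset I$ with $\lambda(D)<\delta$ such that each $\nu_j^s$ is concentrated on $D\times B$.
\item\label{i:jump} Let $s_0,\theta\geq0$. Suppose that $s(\nu_j)\geq s_0$ and $\int_{D_j\times B}w_j\geq\theta$ for all $j$, where $\sum_j\lambda(D_j)<\infty$. Then any cluster point $\nu$ of $(\nu_j)$ satisfies $s(\nu)\geq s_0+\theta$.
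\end{enumerate}
\end{lemma}
\begin{proof}
As $B$ is countable, the marginal of $\nu_j^s$ on $\Omega$ is singular with respect to $\lambda$. By regularity, for $i,j\geq1$ there are clopen sets $D_{ij}$ with
\begin{equation*}
\lambda(D_{ij})<2^{-i-j}\delta\quad\text{and}\quad\nu_j^s\big((\Omega\setminus D_{ij})\times B\big)<2^{-i}.
\end{equation*}
Let $D$ be their union, taken in $I$. The corresponding clopen set contains all the sets $D_{ij}$. This proves \ref{i:carrier}).

To prove \ref{i:jump}), add to $D$ all the sets $D_j$ with $j\geq j_0$, where $j_0$ is so large that still $\lambda(D)<\delta$. Then $\nu_j(D\times B)\geq s_0+\theta$ for $j\geq j_0$. The set $D\times B$ is clopen, so
\begin{equation*}
s_0+\theta\leq\nu(D\times B)\leq s(\nu)+\int_{D\times B}w,
\end{equation*}
where $w$ is the density of $\nu$. The last integral tends to zero with $\delta$.\qed
\end{proof}

We may apply \ref{i:jump}) with $\theta=0$ and empty sets $D_j$. It shows that the condition $s(\nu)\geq s_0$ passes to cluster points of sequences.

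For the rest of this section we fix a compact set $A\subset I$ and a linear operator $T\colon X_A\to X_B$ such that
\begin{equation}\label{eqn:emb}
\norm{x}\leq\norm{Tx}\leq C\norm{x}\quad\text{for all }x\in X_A.
\end{equation}
Let $\mathcal{A}\subset\Lip(I\times B)$ be the linear span of the functions $G\otimes\one_O$, where $G$ is Lipschitz on $I$ and $O$ is clopen. For $u\in\mathcal{A}$ the derivative $\partial_tu$ belongs to $C(\Omega\times B)$. We put
\begin{equation*}
\abs{u}_*=\max\Big\{\norm{u}_{\infty},\ \sup_{t\in I,\ y\neq y'}\frac{\abs{u(t,y)-u(t,y')}}{\abs{y-y'}}\Big\}.
\end{equation*}
Then
\begin{equation}\label{eqn:split}
\norm{u}_L\leq\norm{\partial_tu}_{\infty}+\abs{u}_*\quad\text{and}\quad\abs{G\otimes\one_O}_*\leq\kappa_O\norm{G}_{\infty}.
\end{equation}

\begin{definition}
A measure $\nu$ \emph{controls} a point $c\in A$ if $\norm{\nu}\leq C$ and
\begin{equation}\label{eqn:control}
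\abs{\langle T[r_k,c],u\rangle}\leq\int_{\Omega\times B}\abs{\partial_tu}\,d\nu+C\abs{u}_*
\end{equation}
for all $k\geq1$ and all $u\in\mathcal{A}$.
\end{definition}

\begin{lemma}\label{lem:exist}
Each point of $A$ is controlled by some measure. If $\nu_j$ controls $c_j$ and $c_j\to c$, then any cluster point of $(\nu_j)$ controls $c$.
\end{lemma}
\begin{proof}
The second assertion holds because $[r_k,c]$ is norm continuous in $c$ and $\abs{\partial_tu}\in C(\Omega\times B)$.

Fix $c\in A$. For a dyadic interval $J$ we have $\norm{T[\one_J,c]}\leq C\lambda(J)$. We regard $\mathcal{A}$ as a subspace of $C(\Omega\times B)\oplus_1(\mathcal{A},\abs{\cdot}_*)$ by means of $u\mapsto(\partial_tu,u)$. By (\ref{eqn:split}) and the Hahn--Banach theorem there is a signed Radon measure $\mu_J$ with $\norm{\mu_J}\leq C\lambda(J)$ and
\begin{equation*}
\Big\lvert\langle T[\one_J,c],u\rangle-\int\partial_tu\,d\mu_J\Big\rvert\leq C\lambda(J)\abs{u}_*\quad\text{for all }u\in\mathcal{A}.
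\end{equation*}
Let $\nu_n$ be the sum of the measures $\abs{\mu_J}$ over all dyadic intervals $J\subset I$ of length $2^{-n}$. Then $\norm{\nu_n}\leq C$, and $\nu_n$ satisfies (\ref{eqn:control}) for $k\leq n$. Any cluster point of $(\nu_n)$ controls $c$.\qed
\end{proof}

At high frequencies only the density of a control measure matters.

\begin{lemma}\label{lem:pointwise}
Let $\nu$ control $c$ and let $w$ be its density. For a clopen set $O\subset B$ put
\begin{equation*}
w^O=\sum_{b\in O}w(\cdot,b)\quad\text{and}\quad q_k=Q_OT[r_k,c].
\end{equation*}
Then
\begin{equation*}
\lim_{k\to\infty}\int_I\big(\abs{q_k}-2w^O\big)_+\,d\lambda=0.
\end{equation*}
\end{lemma}
\begin{proof}
The sequence $(q_k)$ is weakly null in $L_1(I)$, hence uniformly integrable. Let $\delta>0$. By Lemma \ref{lem:singular} there is $D\subset I$ such that $\nu^s$ is concentrated on $D\times B$ and $\int_D\abs{q_k}\,d\lambda<\delta$ for all $k$. Put $H=I\setminus D$. It suffices to show that the integrals over $H$ tend to zero.

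Let $\mathsf{E}_n$ be the conditional expectation on $H$ with respect to the sets $J\cap H$, where $J$ runs over the dyadic intervals of length $2^{-n}$. We extend its values by zero to $D$. Set
\begin{equation*}
g_k=\mathrm{sgn}(q_k)\one_{H\cap\{\abs{q_k}>2w^O\}}\quad\text{and}\quad g=g_k-\mathsf{E}_ng_k.
\end{equation*}
The function $g$ vanishes on $D$, is bounded by $2$, and has integral zero on each $J$. Its primitive $G$ is therefore bounded by $2^{1-n}$. We apply (\ref{eqn:control}) to $u=G\otimes\one_O$. The singular part of $\nu$ does not contribute, so by (\ref{eqn:split})
\begin{equation*}
\int_Igq_k\,d\lambda\leq\int_I\abs{g}w^O\,d\lambda+C\kappa_O2^{1-n}.
\end{equation*}
Since $\mathsf{E}_n$ is positive and self-adjoint,
\begin{equation*}
\int_I\abs{g}w^O\,d\lambda\leq\int_I\abs{g_k}\big(w^O+\mathsf{E}_nw^O\big)\,d\lambda\leq2\int_I\abs{g_k}w^O\,d\lambda+\norm{\mathsf{E}_nw^O-\one_Hw^O}_1
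\end{equation*}
and $\int_I(\mathsf{E}_ng_k)q_k\,d\lambda\leq\norm{\mathsf{E}_nq_k}_1$. Together these give
\begin{equation*}
\begin{aligned}
\int_H\big(\abs{q_k}-2w^O\big)_+\,d\lambda&=\int_Ig_kq_k\,d\lambda-2\int_I\abs{g_k}w^O\,d\lambda\\
&\leq\norm{\mathsf{E}_nq_k}_1+\norm{\mathsf{E}_nw^O-\one_Hw^O}_1+C\kappa_O2^{1-n}.
\end{aligned}
\end{equation*}
For fixed $n$ the first term tends to zero as $k\to\infty$, because $\mathsf{E}_n$ has finite rank. The other two do not depend on $k$ and tend to zero as $n\to\infty$, by the martingale convergence theorem.\qed
\end{proof}

We now use the lower bound in (\ref{eqn:emb}).

\begin{proposition}\label{pro:escape}
Let $c_1,c_2,\dotsc$ be distinct points of $A$, controlled by measures with densities $w_1,w_2,\dotsc$. For any finite set $B_0\subset B$ and any $R>0$, all but finitely many $j$ satisfy
\begin{equation*}
\int_{I\times B}\big(w_j-R\one_{I\times B_0}\big)_+\geq\frac14.
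\end{equation*}
\end{proposition}
\begin{proof}
Suppose that the inequality fails for $N$ indices, say for $j=1,\dotsc,N$. For $\epsilon\in\{-1,1\}^N$ put
\begin{equation*}
z_k^{\epsilon}=\sum_{j=1}^N\epsilon_jT[r_k,c_j].
\end{equation*}
These $2^N$ sequences are weakly null, and $\lim_{\mathcal{U}}\norm{z_k^{\epsilon}}\geq N$ by Lemma \ref{lem:indep} and (\ref{eqn:emb}). By Proposition \ref{pro:weak} there is a single partition $\mathcal{P}$ such that
\begin{equation}\label{eqn:lower}
N-1\leq\lim_{k,\mathcal{U}}\sum_{O\in\mathcal{P}}\norm{Q_Oz_k^{\epsilon}}_1\quad\text{for all }\epsilon.
\end{equation}
We average over the signs. By the Cauchy--Schwarz inequality and Lemma \ref{lem:pointwise}, for each $O\in\mathcal{P}$,
\begin{equation*}
2^{-N}\sum_{\epsilon}\norm{Q_Oz_k^{\epsilon}}_1\leq\int_I\Big(\sum_{j=1}^N\abs{Q_OT[r_k,c_j]}^2\Big)^{\frac12}d\lambda\leq2\int_I\Big(\sum_{j=1}^N(w_j^O)^2\Big)^{\frac12}d\lambda+o(1)
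\end{equation*}
as $k\to\infty$. Sum over $O$ and use (\ref{eqn:lower}) and the triangle inequality in $\ell_2^N$. This yields
\begin{equation*}
N-1\leq2\int_{I\times B}\Big(\sum_{j=1}^Nw_j^2\Big)^{\frac12}\leq2\sqrt{N}R\abs{B_0}+\frac N2.
\end{equation*}
Hence $N$ is bounded in terms of $R$ and of the cardinality $\abs{B_0}$.\qed
\end{proof}

\begin{proposition}\label{pro:dichotomy}
Let $c_1,c_2,\dotsc$ be distinct points of $A$ that converge to $c$. Suppose that $\nu_j$ controls $c_j$ and $s(\nu_j)\geq s_0$ for all $j$. Then $c$ is controlled by a measure $\nu$ with $s(\nu)\geq s_0$ for which at least one of the following holds:
\begin{enumerate}[i)]
\item\label{i:szlenk} along a subsequence, $\sigma(\nu_j)\to\sigma(\nu)$ weakly* and $\norm{\sigma(\nu_j)-\sigma(\nu)}>\frac19$,
\item\label{i:sing} $s(\nu)\geq s_0+\frac18$.
\end{enumerate}
\end{proposition}
\begin{proof}
As $C(B)$ is separable, we may pass to a subsequence such that $\sigma_j=\sigma(\nu_j)$ converge weakly* to some $\sigma$ and the norms $\norm{\sigma_j-\sigma}$ converge to some $a$. By Lemmas \ref{lem:singular} and \ref{lem:exist}, any cluster point $\nu$ of this subsequence controls $c$ and satisfies $s(\nu)\geq s_0$. Clearly $\sigma(\nu)=\sigma$. If $a\geq\frac18$, then \ref{i:szlenk}) holds.

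Suppose that $a<\frac18$. Since $B$ is countable, there is a finite set $B_0$ with $\sigma(B\setminus B_0)+a<\frac18$. Let $w_j$ be the density of $\nu_j$. For large $j$,
\begin{equation*}
\int_{I\times(B\setminus B_0)}w_j\leq\sigma_j(B\setminus B_0)<\frac18.
\end{equation*}
By Proposition \ref{pro:escape} we can choose $j_1<j_2<\dotsb$ such that
\begin{equation*}
\int_{I\times B_0}\big(w_{j_i}-2^i\big)_+\geq\frac18.
\end{equation*}
Let $D_i$ be the set of all $t\in I$ such that $w_{j_i}(t,b)>2^i$ for some $b\in B_0$. Then $\lambda(D_i)\leq C2^{-i}$ and $\int_{D_i\times B}w_{j_i}\geq\frac18$. By Lemma \ref{lem:singular}, any cluster point of $(\nu_{j_i})$ satisfies \ref{i:sing}).\qed
\end{proof}

Let us recall the Szlenk index of a Banach space $E$. For a weakly* compact set $\mathcal{K}\subset E^*$ and $\epsilon>0$, the $\epsilon$-derivative of $\mathcal{K}$ consists of those points of $\mathcal{K}$ all of whose weak* neighbourhoods meet $\mathcal{K}$ in a set of diameter greater than $\epsilon$. It is again weakly* compact. This operation is iterated transfinitely, with intersections at limit ordinals. The index $\mathrm{Sz}(E)$ is the supremum, over $\epsilon>0$, of the least ordinal at which the derivatives of the dual unit ball become empty. Samuel \cite{Samuel} proved that for any infinite countable compact space $B$
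\begin{equation}\label{eqn:samuel}
\mathrm{Sz}(C(B))=\omega^{\rho(B)+1};
\end{equation}
see also \cite{HL}.

\begin{theorem}\label{thm:index}
Let $A,B\subset\mathbb{R}$ be infinite compact sets and let $B$ be countable. If $\F(I\times A)$ embeds into $\F(I\times B)$, then $A$ is countable and $\rho(A)\leq\rho(B)$.
\end{theorem}
\begin{proof}
We may assume that $A,B\subset I$ and that $T$ satisfies (\ref{eqn:emb}). Let $\mathcal{K}_0$ be the closed ball of radius $C$ in $C(B)^*$ and let $\mathcal{K}_{\xi}$ be its $\xi$-th $\frac19$-derivative. Let $\Gamma$ be the least ordinal with $\mathcal{K}_{\Gamma}=\emptyset$. By compactness $\Gamma$ is a successor, so (\ref{eqn:samuel}) gives
\begin{equation}\label{eqn:gamma}
\Gamma<\omega^{\rho(B)+1}.
\end{equation}

For an integer $i\geq0$ and an ordinal $\xi\leq\Gamma$ let $W_{i,\xi}$ be the set of measures $\nu$ with $\norm{\nu}\leq C$ such that
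\begin{equation*}
\text{either}\quad s(\nu)\geq\frac{i+1}8,\qquad\text{or}\quad s(\nu)\geq\frac i8\ \text{ and }\ \sigma(\nu)\in\mathcal{K}_{\xi}.
\end{equation*}
These sets decrease with $\xi$, and $W_{i,\Gamma}=W_{i+1,0}$. For a limit ordinal $\xi$ the set $W_{i,\xi}$ is the intersection of the preceding ones. Moreover, $W_{i,\xi}$ contains the cluster points of its sequences. Indeed, such a point is a cluster point of a subsequence all of whose terms satisfy the same alternative. Each alternative passes to cluster points, by Lemma \ref{lem:singular} and because $\mathcal{K}_{\xi}$ is weakly* closed.

We claim that each point of $A^{(\Gamma\cdot i+\xi)}$ is controlled by a measure in $W_{i,\xi}$. For $i=\xi=0$ this is Lemma \ref{lem:exist}. The claim for $(i,\Gamma)$ is the same as the claim for $(i+1,0)$. It therefore suffices to fix $i$ and to argue by induction on $\xi$.

Let $\xi$ be a limit ordinal and let $c\in A^{(\Gamma\cdot i+\xi)}$. As $\xi$ is countable, it is the limit of an increasing sequence $(\xi_j)$. Choose $\nu_j\in W_{i,\xi_j}$ that controls $c$. A cluster point of $(\nu_j)$ controls $c$ and belongs to each $W_{i,\xi_j}$, hence to $W_{i,\xi}$.

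Now let $\xi<\Gamma$ and $c\in A^{(\Gamma\cdot i+\xi+1)}$. There are distinct points $c_j\in A^{(\Gamma\cdot i+\xi)}$ that converge to $c$. Choose $\nu_j\in W_{i,\xi}$ that controls $c_j$. If $s(\nu_j)\geq(i+1)/8$ for infinitely many $j$, then a cluster point of these measures controls $c$ and belongs to $W_{i,\xi+1}$. Otherwise we may assume that $\sigma(\nu_j)\in\mathcal{K}_{\xi}$ for all $j$. Let $\nu$ be given by Proposition \ref{pro:dichotomy} with $s_0=i/8$. In case \ref{i:szlenk}) we have $\sigma(\nu)\in\mathcal{K}_{\xi+1}$, and in case \ref{i:sing}) we have $s(\nu)\geq(i+1)/8$. In both cases $\nu\in W_{i,\xi+1}$. The claim is proven.

Since $s(\nu)\leq\norm{\nu}\leq C$, the set $W_{n,0}$ is empty for any integer $n>8C$. Hence $A^{(\Gamma\cdot n)}=\emptyset$, and in particular $A$ is countable. By (\ref{eqn:gamma}) we have $\Gamma\cdot n<\omega^{\rho(B)+1}$, so $\rho(A)\leq\rho(B)$.\qed
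\end{proof}

\section{Isomorphism classes}\label{sec:classes}

We shall use twice the following way of putting countably many sets together. For non-empty compact sets $L_1,L_2,\dotsc\subset I$ let
\begin{equation}\label{eqn:union}
S(L_1,L_2,\dotsc)=\{0\}\cup\bigcup_{j=1}^{\infty}4^{-j}(1+L_j)\subset\big[0,\tfrac12\big].
\end{equation}
This is a compact set, in which each copy of $L_j$ is clopen. If $L_j^{(\gamma)}=\emptyset$ for all $j$, then its $\gamma$-th derivative is contained in $\{0\}$.

Recall that $M\subset\mathbb{R}^2$ is \emph{porous} if there is $\theta>0$ such that any ball of radius $r$ contains a ball of radius $\theta r$ disjoint from $M$. By \cite{Aliaga1}, if $M$ is not porous, then $\Lip_0(M)\cong\Lip_0(\mathbb{R}^2)$.

\begin{theorem}\label{thm:main}
There exist compact, connected sets $K_{\alpha}\subset\mathbb{R}^2$, $\alpha<\omega_1$, each a countable union of segments, such that:
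\begin{enumerate}[i)]
\item\label{i:up} if $\beta<\alpha$, then $\F(K_{\beta})$ is isomorphic to a complemented subspace of $\F(K_{\alpha})$,
\item\label{i:down} if $\beta<\alpha$, then $\F(K_{\alpha})$ does not embed into $\F(K_{\beta})$,
\item\label{i:dual} $\Lip_0(K_{\alpha})\cong\Lip_0(\mathbb{R}^2)$ for all $\alpha$.
\end{enumerate}
In particular, there are uncountably many pairwise non-isomorphic Lipschitz-free spaces over subsets of the plane.
\end{theorem}
\begin{proof}
We define countable compact sets $B_{\alpha}\subset I$ with $\rho(B_{\alpha})=\alpha$ by recursion. Let $B_0=\{0\}\cup\{1/n\mid n\geq1\}$. For $\alpha>0$ list the sets $B_{\beta}$, $\beta<\alpha$, in a sequence $L_1,L_2,\dotsc$, with repetitions if necessary. Let $B_{\alpha}$ be the union of $S(L_1,L_2,\dotsc)$ and of a subset of $[\frac23,1]$ homeomorphic to the ordinal interval $[0,\omega^{\omega^{\alpha}}]$. The derivative of $B_{\alpha}$ of order $\omega^{\alpha}$ has one or two points, so $\rho(B_{\alpha})=\alpha$. Put
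\begin{equation*}
K_{\alpha}=(I\times B_{\alpha})\cup(\{0\}\times I).
\end{equation*}

If $\beta<\alpha$, then for some $j$ the similarity $(t,y)\mapsto4^{-j}(t,1+y)$ maps $K_{\beta}$ into $K_{\alpha}$. This proves \ref{i:up}).

The set $I\times B_0$ is not porous. Indeed, for large $n$, any ball that misses it and lies within distance $1/(4n)$ of the point $(1/2,1/n)$ has radius $O(n^{-2})$. Each $K_{\alpha}$ contains a similar copy of this set, and \ref{i:dual}) follows.

To prove \ref{i:down}), consider the operators
\begin{equation*}
\Phi\colon\Lip(K_{\beta})\to\Lip(I\times B_{\beta})\oplus\Lip(I),\qquad\Phi f=\big(f|_{I\times B_{\beta}},f(0,\cdot)\big),
\end{equation*}
and
\begin{equation*}
\Psi(u,h)(t,y)=h(y)+\big(u(t,y)-u(0,y)\big),\qquad(t,y)\in K_{\beta},
\end{equation*}
where the bracket is understood to be zero for $t=0$. The bracket is bounded by $t\,\Lip(u)$, so it is Lipschitz on $K_{\beta}$. Both operators are bounded and pointwise continuous, and $\Psi\Phi$ is the identity. Therefore $\F(K_{\beta})$ embeds into
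\begin{equation*}
X_{B_{\beta}}\oplus\F_+(I)\cong X_{B_{\beta}\cup\{2\}}.
\end{equation*}
On the other hand, $\F(K_{\alpha})$ contains a copy of $X_{B_{\alpha}}$. If $\F(K_{\alpha})$ embeds into $\F(K_{\beta})$, then Theorem \ref{thm:index} gives $\alpha\leq\rho(B_{\beta}\cup\{2\})=\beta$.\qed
\end{proof}

It remains to show that Theorem \ref{thm:index} is optimal. The next lemma is a Whitney-type decomposition, in the spirit of those in \cite{Kalton} and \cite{Kaufmann}.

\begin{lemma}\label{lem:whitney}
Let $A'\subsetneq A\subset I$ be non-empty compact sets. There are compact sets $L_j\subset I$, each an affine image of a compact subset of $A\setminus A'$, such that $X_A$ is isomorphic to a complemented subspace of
\begin{equation*}
X_{A'}\oplus\Big(\sum_jX_{L_j}\Big)_{\ell_1}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $N=I\times A'$ and let $E\colon\Lip(N)\to\Lip(I\times A)$ be Whitney's extension operator. Take a Whitney cover of $I^2\setminus N$ by closed squares $P_j\subset I^2$ parallel to the axes. The squares have bounded overlap, and their sides $d_j$ are comparable to their distances from $N$. Let $(\varphi_j)$ be a partition of unity on $I^2\setminus N$ such that $\varphi_j$ vanishes on $I^2\setminus P_j$ and $\Lip(\varphi_j)=O(1/d_j)$.

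We discard the squares that miss $I\times A$. Let $h_j\colon I^2\to P_j$ be the homothety or translation onto $P_j$. Then $P_j\cap(I\times A)=h_j(I\times L_j)$ for a set $L_j$ of the required form. Define
\begin{equation*}
\begin{aligned}
\Phi u&=\Big(u|_N,\ \big(d_j^{-1}(u-E(u|_N))\circ h_j\big)_j\Big),\\
\Psi\big(u',(v_j)_j\big)&=Eu'+\sum_jd_j\varphi_j\cdot(v_j\circ h_j^{-1}).
\end{aligned}
\end{equation*}
These are operators between $\Lip(I\times A)$ and the $\ell_{\infty}$-sum of $\Lip(N)$ and of the spaces $\Lip(I\times L_j)$.

The operator $\Phi$ is bounded, since $u-E(u|_N)$ vanishes on $N$ and hence is $O(d_j\norm{u}_L)$ on $P_j$. The operator $\Psi$ is bounded, since the $j$-th term of the sum has norm $O(\norm{v_j}_L)$ and the squares have bounded overlap. Both are pointwise continuous, and $\Psi\Phi$ is the identity. The lemma follows by passing to the preduals.\qed
\end{proof}

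\begin{proposition}\label{pro:absorb}
Let $A\subset I$ be an infinite countable compact set and let $\gamma=\omega^{\rho(A)}$. There is a compact set $B\subset I$ such that $B^{(\gamma)}$ is a single point and
\begin{equation*}
X_B\oplus X_{A_*}\cong X_B
\end{equation*}
for any non-empty clopen set $A_*\subset A$.
\end{proposition}
\begin{proof}
Put $A_i=A^{(\gamma\cdot i)}$. There is an integer $n$ with $A_n\neq\emptyset$ and $A_{n+1}=\emptyset$. Any compact subset of $A_i\setminus A_{i+1}$ has empty $\gamma$-th derivative. We apply Lemma \ref{lem:whitney} to the pairs $A_{i+1}\subset A_i$, $0\leq i<n$. This shows that $X_A$ is isomorphic to a complemented subspace of a space
\begin{equation*}
Y=\Big(\sum_{j=1}^{\infty}X_{L_j}\Big)_{\ell_1},\quad\text{where }L_j^{(\gamma)}=\emptyset\text{ for all }j.
\end{equation*}
We may list each $L_j$ infinitely many times, so that $Y\cong\ell_1(Y)$. Then $Y\oplus Z\cong Y$ for any complemented subspace $Z$ of $Y$. Indeed, if $Y=Z\oplus Z'$, then
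\begin{equation*}
Y\cong\ell_1(Z)\oplus\ell_1(Z')\cong Z\oplus\ell_1(Z)\oplus\ell_1(Z')\cong Z\oplus Y,
\end{equation*}
which is Pe\l czy\'nski's decomposition argument. In particular, $Y\oplus X_{A_*}\cong Y$.

Let $B=S(L_1,L_2,\dotsc)$, as in (\ref{eqn:union}). Consider the compact set
\begin{equation*}
N=\{(0,0)\}\cup\bigcup_{j=1}^{\infty}N_j\subset I\times B,\quad\text{where }N_j=4^{-j}\big(I\times(1+L_j)\big).
\end{equation*}
The set $N_j$ lies within distance $3\cdot4^{-j}$ of the origin and at distance at least $4^{-j}/2$ from the rest of $N$. Hence restricting and rescaling identifies the Lipschitz functions on $N$ that vanish at the origin with the $\ell_{\infty}$-sum of the spaces $\Lip(I\times L_j)$. This isomorphism is pointwise continuous, so $\F_+(N)\cong\mathbb{R}\oplus Y$. It follows that $Y$ is isomorphic to a complemented subspace of $X_B$, and therefore $X_B\oplus X_{A_*}\cong X_B$.

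Finally, $B^{(\gamma)}\subset\{0\}$. The set $B$ is infinite and $X_A$ embeds into $X_B$, so Theorem \ref{thm:index} shows that $B^{(\gamma)}$ is non-empty.\qed
\end{proof}

\begin{theorem}\label{thm:class}
Let $K$ and $L$ be infinite countable compact metric spaces. The following are equivalent:
\begin{enumerate}[i)]
\item\label{i:ck} $C(K)$ and $C(L)$ are isomorphic,
\item\label{i:free} there are sets $K',L'\subset\mathbb{R}$, homeomorphic to $K$ and to $L$ respectively, such that $\F(I\times K')$ and $\F(I\times L')$ are isomorphic.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite{BP}, condition \ref{i:ck}) is equivalent to $\rho(K)=\rho(L)$. Thus \ref{i:free}) implies \ref{i:ck}), by Theorem \ref{thm:index} applied in both directions.

Suppose that $\rho(K)=\rho(L)$ and put $\gamma=\omega^{\rho(K)}$. We realise $K$ and $L$ as disjoint subsets of $I$. Let $B$ be given by Proposition \ref{pro:absorb} for $A=K\cup L$.

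If $K^{(\gamma)}$ is infinite, put $K_*=K$. If it is finite, let $K_*$ be obtained from $K$ by removing a clopen set that contains exactly one point of $K^{(\gamma)}$. Set
\begin{equation*}
K'=K_*\cup(2+B).
\end{equation*}
In both cases the last non-empty derivatives of $K'$ and of $K$ have the same order and the same cardinality. By the theorem of Mazurkiewicz and Sierpi\'nski \cite{MS}, these two spaces are homeomorphic.

If $K_*$ is empty, then clearly $X_{K'}\cong X_B$. Otherwise $K_*$ is a non-empty clopen subset of $A$, and $X_{K'}\cong X_{K_*}\oplus X_B\cong X_B$. The same construction gives a set $L'$ homeomorphic to $L$ with $X_{L'}\cong X_B$.\qed
\end{proof}

\end{document}
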